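# Eigenmodes of a trapped Coulomb chain to all orders in 1/log N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that each long-wavelength eigenfrequency of $N$ ions in a harmonic trap has a complete asymptotic expansion in powers of $1/\log N$, and we give the first two corrections in closed form. The short-wavelength spectrum and the critical transverse frequency are also determined to all orders. A single formula describes all $N$ modes with a uniformly vanishing relative error, and yields the low-temperature heat capacity. No continuum or nearest-neighbour approximation is assumed.

---

Cold ions that are tightly confined in two directions freeze into a string along the third [1]. The vibrations of the string mediate the gates of an ion-trap quantum processor [2,3], and they decide whether the string is stable. In one dimension the Coulomb interaction is marginal: all scales between the ion spacing and the chain length contribute comparably to the force. The small parameter is therefore $1/\log N$, and corrections to the leading order matter for any realistic chain.

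Dubin obtained the equilibrium density, with its first logarithmic correction, from a density functional [4]. The leading profile has since been rederived for Riesz gases [5]. Morigi and Fishman found the limiting frequencies $\nu\sqrt{n(n+1)/2}$ of the lowest modes and treated the highest modes with nearest-neighbour couplings [6,7]. They noted that the corrections require an expansion in $1/\log N$, for which they expected no simple analytic form [7]. The zigzag threshold has also been estimated from the dispersion of a uniform chain [8,9]. These treatments do not control the errors of their continuum or local approximations.

In this letter we construct the expansion to every order and prove that it describes the discrete chain. The proofs are given in the appendices.

We use units in which the mass, the charge and the axial frequency $\nu$ equal one. The equilibrium $x_1<\dots<x_N$ is the unique solution of

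$$x_i=F_i(x)\equiv\sum_{j\ne i}\frac{\operatorname{sgn}(i-j)}{(x_i-x_j)^2}.\tag{1}$$

The Hessian $A$ of the energy has the quadratic form

$$A[v]=\|v\|^2+2\sum_{i<j}\frac{(v_i-v_j)^2}{(x_j-x_i)^3}\tag{2}$$

and eigenvalues $\mu_1\le\dots\le\mu_N$. The squared axial and transverse frequencies are $\nu^2\mu_n$ and $\nu_t^2-\nu^2(\mu_n-1)/2$.

For $|\xi|<1$ let $u=1-\xi^2$, and define

$$\mathcal Hf(\xi)=\frac12\int_{-1}^1\frac{f(\xi)-f(y)}{|\xi-y|}\,dy,\qquad \mathcal G=\tfrac12\log u-\mathcal H.\tag{3}$$

It is known from slender-body theory [10] that the Legendre polynomials satisfy $\mathcal HP_n=H_nP_n$, where $H_n=\sum_{k\le n}1/k$. The density profile is the formal series $\rho=u+\sum_{k\ge1}\epsilon^k\rho_k$ that vanishes at $\xi=\pm1$ and solves

$$\mathcal T\rho'=-2\xi,\qquad \mathcal T=1+\epsilon\left(\log\rho+\tfrac52+\mathcal G\right).\tag{4}$$

This is the balance between mean field and local correlations introduced by Dubin [4]. To obtain a function we truncate the series at order $K$:

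$$\rho=u+\chi(u/\epsilon^K)\sum_{k=1}^K\epsilon^k\rho_k .\tag{5}$$

Here $\chi$ is a smooth step from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. The parameter $\epsilon=1/\Lambda$ and the length $L$ are fixed by

$$\mathcal N\!\int\rho\,d\xi=N,\qquad \mathcal N=e^{\Lambda+1-\gamma},\qquad L^3=4\Lambda\mathcal N,\tag{6}$$

where $\gamma$ is Euler's constant. Thus $\Lambda=\Lambda_0+O(1/\Lambda_0)$, with $\Lambda_0=\log(3N/4)+\gamma-1$.

The long-wavelength modes have displacements $w=\varphi'$, where $\varphi=P_n+O(\epsilon)$ is the formal solution of

$$-(\rho\varphi')'=2\mu\,\mathcal T^{-1}\varphi .\tag{7}$$

Our first result is that this series gives the true eigenvalues. *For every fixed $n$ and $M$,*

$$\mu_n=\frac{n(n+1)}2+\sum_{k=1}^M\frac{c_k(n)}{\Lambda_0^k}+O(\Lambda_0^{-M-1}).\tag{8}$$

*All coefficients follow recursively from (4), (6) and (7). The first two are*

$$c_1=-\frac{n(n+1)}2\left(H_n+\frac3{n+1}-\frac52\right),\tag{9}$$

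$$c_2=-c_1V_n+\frac{3n(n+1)}4\sum_{k=1}^n\frac1{k^2}+\frac{3n(n-3)}8-\frac34H_n-\frac92(2n+1)\Sigma_n,\tag{10}$$

*where*

$$V_n=3\log2-3-\sum_{k=1}^n\frac3{k(4k^2-1)},\qquad \Sigma_n=H_n-\sum_{k=1}^n\frac1{2k-1}.$$

Both coefficients vanish for $n=1,2$, as they must, since $\mu_1=1$ and $\mu_2=3$ for all $N$. For $n\ge3$ one has $c_1<0$, so the values of Ref. [6] are approached from below. For example,

$$\mu_3=6-\frac1{2\Lambda_0}+\left(\frac32\log2-\frac{179}{280}\right)\frac1{\Lambda_0^2}+\dots$$

At short wavelengths we need the dispersion of a uniform chain with all couplings retained,

$$\Omega(q)=4\sum_{m\ge1}\frac{1-\cos mq}{m^3}.\tag{11}$$

It increases on $[0,\pi]$ from $0$ to $7\zeta(3)$. Let $\kappa(z)$ be its inverse, with $\kappa=\pi$ for $z\ge7\zeta(3)$. With the local spacing $\bar g=L/(\mathcal N\rho)$, put

$$W(\mu)=\frac{\mathcal N}{\pi}\int_{-1}^1\rho\;\kappa(\mu\bar g^3)\,d\xi .\tag{12}$$

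This function increases from $0$ to $N$ on $[0,\mu_*]$, where $\mu_*=7\zeta(3)/\bar g(0)^3$. *For every $M$ there is $b_0$ such that, for all sufficiently large fixed $K$,*

$$\mu_n=W^{-1}(n)\,[1+O(\epsilon^M)]\quad\textit{uniformly for }\Lambda^{b_0}\le n\le N.\tag{13}$$

The chain is stable against transverse vibrations when $\nu^2/\nu_t^2<\alpha_{\rm cr}=2/(\mu_N-1)$. *This threshold and the central spacing $a$ have complete expansions in $1/\log N$. To all orders,*

$$\alpha_{\rm cr}=\frac{128\,\mathcal L_N}{63\,\zeta(3)N^2},\qquad a^3=\frac{64\,\mathcal L_N}{9N^2},\qquad \mathcal L_N=\log N+d_0+\frac{d_1}{\log N}+\dots\tag{14}$$

*With $m_1=\frac52-3\log2$, the first coefficients are*

$$d_0=\log\tfrac3{256}+\gamma+4\approx0.1307,\qquad d_1=3m_1^2-6m_1+\tfrac{53}4-\tfrac98\pi^2\approx0.1540 .$$

The leading prefactor of $\alpha_{\rm cr}$ is the one implied by the uniform-chain threshold [8,9]. It replaces the nearest-neighbour value $16/9$ of Ref. [6].

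The two regimes are joined by one formula. For $0<\sigma\le1$ define $z(\sigma)\le7\zeta(3)$ by $\frac3{4\pi}\int u\,\kappa(z/u^3)\,d\xi=\sigma$, and let $\Phi(\sigma)=9z(\sigma)/(32\sigma^2)$. *Then $\Phi(\sigma)=\log(1/\sigma)+O(1)$, and uniformly for $1\le n\le N$,*

$$\mu_n=\frac{n(n+1)}2\,\frac{\Phi(n/N)}{\log N}\left[1+O\!\left(\frac{\log\log N}{\log N}\right)\right].\tag{15}$$

Hence the law $\mu_n\sim n(n+1)/2$ holds precisely when $n=N^{o(1)}$.

We now turn to the heat capacity of the axial modes, $C_a=k_B\sum_n y_n^2/\sinh^2y_n$, where $y_n=\hbar\nu\sqrt{\mu_n}/2k_BT$. Let $\omega_0=\nu a^{-3/2}$ and $\theta=k_BT/\hbar\omega_0$. At fixed $\theta$, Eq. (15) makes $C_a/Nk_B$ a Riemann sum, which converges to $\int_0^1 y^2\sinh^{-2}y\,d\sigma>0$ with $y=\sqrt{z(\sigma)}/2\theta$. So $C_a$ is extensive at fixed temperature and central spacing.

For $\hbar\nu\ll k_BT\ll\hbar\omega_0$, let $n_T$ count the modes with $y_n\le1/2$. By (15), $2y_n\sim n/n_T$ for $n$ comparable to $n_T$, and $y_n\ge c\sqrt{n/n_T}$ for $n>n_T$. Dominated convergence gives $C_a\sim\pi^2k_Bn_T/3$, that is,

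$$C_a\sim\frac{\sqrt2\,\pi^2}{3}\,\frac{k_B^2T}{\hbar\nu}\sqrt{\frac{\log N}{\log(1/\theta)}} .\tag{16}$$

The non-extensive law of Ref. [6] lacks the last factor. Within this range it is therefore valid only for $k_BT/\hbar\nu=N^{o(1)}$.

In conclusion, the long-wavelength modes, the short-wavelength modes and the stability threshold are determined to every order in $1/\log N$. The series are asymptotic, and we claim neither convergence nor explicit error constants. For modes with $n\to\infty$ but $n<\Lambda^{b_0}$, we have proved only the accuracy stated in (15).

## Appendix A: The formal series

*Existence.* Put $s=\operatorname{artanh}\xi$ and $\ell=\log u$, so that $\partial_s=u\partial_\xi$. Primes and unmarked integrals refer to $\xi$. Let $\mathcal S$ be the algebra of smooth functions of $s$ whose derivatives all grow at most polynomially. Then $(u\mathcal S)'\subset\mathcal S$. If $f\in\mathcal S$ and $\int f=0$, then $\int_{-1}^\xi f\in u\mathcal S$. In the variable $s$,

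$$\mathcal Hf(s)=\frac12\int_{\mathbb R}\frac{f(s)-f(s+t)}{|\sinh t|}\,\frac{\cosh s}{\cosh(s+t)}\,dt .$$

The kernel and its $s$-derivatives are $O(1/|t|)$ near $t=0$, bounded for $|t|\ge1$, and $O(e^{2|s|-2|t|})$ for $|t|>|s|+1$. Hence $\mathcal H$ and $\mathcal G$ preserve $\mathcal S$. With $f$ extended by zero,

$$\mathcal Gf(\xi)=\lim_{\tau\to0}\Big[\frac12\int_{|y-\xi|>\tau}\frac{f(y)\,dy}{|y-\xi|}+f(\xi)\log\tau\Big].\tag{A1}$$

Thus $\mathcal G$ is a convolution, and it commutes with differentiation on $u\mathcal S$.

Equation (4) expresses $\rho_k'$ as an odd element of $\mathcal S$ built from lower orders. This determines a unique even $\rho_k\in u\mathcal S$.

In (7) write $2\mu=\sum\lambda_k\epsilon^k$, with $\lambda_0=n(n+1)$. At order $k$,

$$-(u\varphi_k')'-\lambda_0\varphi_k=\lambda_kP_n+f_k,$$

where $f_k\in\mathcal S$ is known. Choose $\lambda_k$ to make the right side orthogonal to $P_n$, and solve for $\varphi_k\perp P_n$ by a Legendre series, which converges uniformly. One integration shows that $\varphi_k'$ grows at most polynomially in $s$. Differentiating the equation then gives $\varphi_k'\in\mathcal S$, so the recursion continues.

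*Integrals.* For $m<n$ let $\Delta=(n-m)(n+m+1)$. Legendre's equation and integration by parts give $\int\ell P_nP_m=-4/\Delta$ for even $n-m$, and $\int sP_nP_m=2/\Delta$ for odd $n-m$. Since $P_n'=\sum_{m=n-1,n-3,\dots}(2m+1)P_m$, it follows that

$$\int\ell P_nP_{n-1}'=-4\Sigma_n,\qquad\int sP_nP_n'=H_n .$$

In the same way $\int s^2P_n=4H_n/\lambda_0=-H_n\int\ell P_n$ for even $n>0$. Therefore $\mathcal H\ell=\pi^2/12-s^2$.

Let $V=\frac32\ell$ and $E=\ell+2\xi s-2\log2$, so that $E'=2s$ and $E(\pm1)=0$. Write $\langle f\rangle=\frac{2n+1}2\int fP_n^2$. The identities

$$(2n+1)P_n^2-(2n-1)P_{n-1}^2=-\tfrac1n\big[u(P_nP_n'-P_{n-1}P_{n-1}')\big]',$$

$$P_n'^2-P_{n-1}'^2=n(P_nP_{n-1})'$$

give, by parts and induction on $n$,

$$\langle V\rangle=V_n,\qquad\langle s^2\rangle=\frac{\pi^2}{12}+\sum_{k\le n}\frac1{k^2},\qquad\int EP_n'^2=-2n .$$

*Coefficients.* Let $D=\frac52-\mathcal H$ and $D_n=\frac52-H_n$. Equation (4) gives $\rho_1=-uV$ and $\rho_2=(V+D)(uV)+\text{const}$. Using

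$$\mathcal H(u\ell)=u\mathcal H\ell-\tfrac12\int(\xi+y)\operatorname{sgn}(\xi-y)\,\ell(y)\,dy,$$

we find

$$\rho_2=uY+\tfrac32E,\qquad Y=V^2+V+\tfrac32s^2+\tfrac{15}4-\tfrac{\pi^2}8 .$$

Also $\mathcal T^{-1}=1-\epsilon(V+D)+\epsilon^2[(V+D)^2+V]+\dots$. The first order of (7) is

$$-(u\varphi_1')'-\lambda_0\varphi_1=3\xi P_n'+(\lambda_1-\lambda_0D_n)P_n .$$

Since $\xi P_n'=nP_n+P_{n-1}'$, we get $\lambda_1=\lambda_0D_n-3n$ and $-3\int\varphi_1P_{n-1}'=18\Sigma_n$. The second order is then

$$\lambda_2=\tfrac{2n+1}2\Big[\int\rho_2P_n'^2+18\Sigma_n\Big]-\lambda_0\langle(V+D_n)^2+V\rangle+\lambda_1\langle V+D_n\rangle .$$

One integration by parts, with $-uY'=6\xi V+3\xi-3s$, gives

$$\tfrac{2n+1}2\int\rho_2P_n'^2=\lambda_0\langle Y\rangle+6nV_n+3n-\tfrac{2n+1}2(36\Sigma_n+3H_n+3n).$$

The terms $\langle V^2\rangle$ cancel, and $c_k=\lambda_k/2$ gives (9) and (10).

Next, $I\equiv\frac34\int\rho=1+m_1\epsilon+m_2\epsilon^2+\dots$, with $m_2=m_1^2-m_1+\frac{17}2-\frac34\pi^2$. This uses $\int u^t=\sqrt\pi\,\Gamma(t+1)/\Gamma(t+\frac32)$, $\int us^2=\frac{\pi^2}9-\frac23$ and $\int E=-2$. By (6), $\Lambda=\Lambda_0-\log I$. So $\epsilon$ has a power series in $1/\Lambda_0$, and re-expansion changes only the coefficients from $c_3$ on.

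Finally, $\bar g(0)^3=64\mathcal L_N/9N^2$ with $\mathcal L_N=\Lambda I^2/\rho(0)^3$. Inserting $\rho(0)=1+(m_1+\frac54-\frac{\pi^2}8)\epsilon^2+\dots$ gives $d_0$ and $d_1$.

## Appendix B: Lattice sums

Let $\vartheta=\epsilon\log\Lambda$ and $\eta=\epsilon^b$, where $b>0$ is fixed but arbitrary. A quantity is *negligible* if it is $O(\epsilon^M)$ for any prescribed $M$, once $K$ is large in terms of $M$ and $b$. We write $X\lesssim Y$ for $X\le C\Lambda^pY$, where $p$ is an absolute constant. Constants $C$ may depend on $b$ and $K$, but not on $N$. We always choose $b$ first and $K$ afterwards.

From now on $\rho$ is the function (5). By Appendix A, $\partial_s^j(\rho/u-1)=O(\vartheta)$ for each $j$. On $u\ge\eta$, the residual $\mathcal T\rho'+2\xi$ and its derivative are negligible. Indeed, the truncation error is negligible there, and the cutoff enters (A1) only through a distant function of mass $O(\epsilon^{2K})$.

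Define trial positions $\bar x_i=L\xi_i$ by $\mathcal N\int_{-1}^{\xi_i}\rho=i-\frac12$. Put $u_i=u(\xi_i)$ and $r_i=\min(i,N+1-i)\asymp Nu_i^2$. Consider

$$S_i[G]=\sum_{j\ne i}\frac{\operatorname{sgn}(i-j)\,G(\xi_j)}{(\xi_i-\xi_j)^2}.$$

*Bulk sites.* Suppose $u_i\ge\eta$, and the derivatives of $G$ are bounded by powers of $\Lambda$. Then

$$S_i[G]=-2\mathcal N\Big[(\Lambda+2+\log\rho+\mathcal G)(\rho G)'+\tfrac12\rho'G\Big]_{\xi_i}+O(\Lambda^C).\tag{B1}$$

To prove this, put $\mathsf n=\mathcal N\rho$ and $h=\mathsf nG$, and regard the summand as a function $f$ of the continuous index difference $t$. The position offset is $t/\mathsf n-\mathsf n't^2/2\mathsf n^3+\dots$, so

$$f(t)=-\operatorname{sgn}(t)\,\mathsf n^2G/t^2-h'/|t|+f_*(t).$$

The size and total variation of $f_*$ on $|t|\le N\eta^3$, and of $f$ outside this range, are $O(\Lambda^C)$. The odd term cancels in both the sum and the integral. Hence

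$$S_i=\lim_{\delta\to0}\Big[\int_{|t|>\delta}f\,dt-2h'(\gamma+\log\delta)\Big]+O(\Lambda^C).$$

The integral equals $\int h(y)\,\partial_y|y-\xi_i|^{-1}dy$, taken outside $(\xi_i-\tau_-,\xi_i+\tau_+)$, where $1/\tau_\pm=\mathsf n/\delta\pm\mathsf n'/2\mathsf n+o(1)$. By parts and (A1), it equals

$$-2h'-\mathsf n'G-2\mathcal Gh'+2h'\log(\delta/\mathsf n)+o(1).$$

Since $\log\mathcal N+\gamma+1=\Lambda+2$, this proves (B1).

*All sites.* Suppose $|G|\le1$ everywhere and $|G'|\le1/u_i$ within $u_i/4$ of $\xi_i$. Then

$$|S_i[G]|\lesssim N.\tag{B2}$$

For $m\le cr_i$, the terms $j=i\pm m$ together are $O(N/m)$. Every other term is $O(u_j^{-2})=O(N/r_j)$. Summing gives (B2).

*Force and Hessian.* Take $G=1$. By (B1) and (4), $[F_i(\bar x)-\bar x_i]/L$ is negligible for $u_i\ge\eta$. By (B2) it is $\lesssim1$ on the remaining $O(N\eta^2)$ sites. Since $b$ is arbitrary and the Hessian of the energy is at least $1$ on all ordered configurations,

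$$\|x-\bar x\|\le\|F(\bar x)-\bar x\|=L\sqrt N\times\text{negligible}.\tag{B3}$$

Let $\bar A$ be the Hessian at $\bar x$, and let $w$ be smooth, with derivatives bounded by powers of $\Lambda$. Then $(\bar Aw)_i=w_i+2L^{-3}S_i[G]$, where $G(y)=[w(y)-w(\xi_i)]/(y-\xi_i)$.

Put $\psi=(y-\xi_i)\rho G$. At $\xi_i$ we have $\psi'=\rho G$, $\psi''=2(\rho G)'$ and, by (A1), $\mathcal G\psi''=2\mathcal G(\rho G)'-(\rho G)'$. Thus $2\epsilon$ times the bracket in (B1) equals $(\mathcal T\psi')'=(\mathcal T(\rho w)')'-w(\mathcal T\rho')'$. With (4), this yields

$$(\bar Aw)_i=-\tfrac12(\mathcal T(\rho w)')'(\xi_i)+\text{negligible},\qquad u_i\ge\eta.\tag{B4}$$

## Appendix C: The equilibrium spacings

*Monotonicity.* For every $N$, the gaps $g_k=x_{k+1}-x_k$ are symmetric, by uniqueness, and nondecreasing for $k\ge N/2$. We prove the second claim by a discrete version of the moving-plane method [11].

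Fix an integer $c>N$, put $k'=c-k$, and consider the configurations with $g_k\ge g_{k'}$ for all $c/2<k<N$. This convex set contains the equally spaced chain. The flow $\dot x=F-x$ converges to equilibrium and obeys

$$\dot g_k=-g_k+2g_k^{-2}-\sum_{j\ne k,k+1}\Psi(d_{kj}),\qquad\Psi(d)=d^{-2}-(d+g_k)^{-2}.$$

Here $d_{kj}$ is the distance from ion $j$ to the nearer end of gap $k$. The function $\Psi$ is decreasing and convex.

Suppose $g_k=g_{k'}$ at a point of the set, and match ion $j$ with $j^*=c+1-j$.

- For $k'\le j<k$, we have $d_{kj}-d_{k'j^*}=\sum_{l=j}^{k-1}(g_l-g_{l'})\ge0$. The terms with $l<c/2$ vanish or cancel against their mirror images.
- For $j>k+1$, we have $d=x_j-x_{k+1}\ge d^*=x_{k'}-x_{j^*}$, with $d=\infty$ if $j>N$. Let $X=x_k-x_{k'}$. The pair contributes $\Psi(d)+\Psi(X+d^*)$ to gap $k$ and $\Psi(d^*)+\Psi(X+d)$ to gap $k'$. By convexity the first is no larger.

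Hence $\dot g_k\ge\dot g_{k'}$. A closed convex set is invariant under a locally Lipschitz vector field that nowhere points out of it [12]. So the equilibrium lies in the set, and $c=2k+1$ gives $g_{k+1}\ge g_k$.

*Bulk.* We claim that

$$g_k=\bar g(\xi_k)\,(1+\text{negligible}),\qquad u_k\ge\eta.\tag{C1}$$

For $k\ge N/2$, monotonicity gives $g_k\le B^{-2}\sum_{l=k}^{k+B-1}(x_{l+B}-x_l)$. Replacing $x$ by $\bar x$ and using (B3) bounds $g_k/\bar g(\xi_k)$ by

$$1+O(B/N\eta^2)+(N/B)^{3/2}\times\text{negligible}.$$

Taking $B/N$ to be a high power of $\epsilon$ proves the upper bound.

For the lower bound use $\Pi_k(x)=\sum_{i\le k<j}(x_j-x_i)^{-2}=\sum_{j>k}F_j(x)$. By (1) and (B3), $\Pi_k(x)-\Pi_k(\bar x)$ is $NL$ times a negligible factor. Apply the upper bound on a wider zone $u\ge\eta'$, where $\eta'$ is a high power of $\eta$. Each term of $\Pi_k(x)$ within that zone is at least the corresponding term of $\Pi_k(\bar x)$, up to a negligible relative error.

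The other terms of $\Pi_k(\bar x)$ sum to $\lesssim NL(\eta'/\eta)^2$, and $\Pi_k(\bar x)\lesssim NL$. So the single term $g_k^{-2}$ exceeds its trial value by at most $NL$ times a negligible factor. Since $\bar g(\xi_k)^{-2}\gtrsim NL\eta^2$, (C1) follows. In particular $a=\bar g(0)(1+\text{negligible})$.

*Edges.* Consider the last $m=r+1$ ions, with $1\le r<N/2$, and let $F^{\rm e}$ denote their mutual forces. For $i<j$ in this group, (1) implies

$$\tau\,(x_j-x_i)\le F_j^{\rm e}-F_i^{\rm e},\qquad \tau=1+2\sum_{l<N-r}(x_N-x_l)^{-3}.$$

Multiply by $x_j-x_i$ and sum over pairs. This gives $\tau\sum(x_j-x_i)^2\le m\sum(x_j-x_i)^{-1}$. The smallest gap of the group is $g_{N-r}$, so

$$g_{N-r}^3\le 12H_N/(\tau r^2).$$

With $\tau\ge1$ we get $x_N-x_{N-r}\lesssim r^{1/3}$. Taking $r\approx N\eta^6$ and using (C1), with $b$ arbitrary, shows that $x_N/L-1$ is negligible.

For $r\le CN\eta^2$, at least $N\eta^2$ ions outside the group therefore lie within $O(L\eta)$ of $x_N$. Thus $\tau\gtrsim1/\eta$. Combined with (C1), this gives for all gaps

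$$g_k^3\lesssim\max(u_k,\eta)/r_k^2.\tag{C2}$$

Any vector $v$ has a site $j$ in the middle third with $v_j^2\le C\|v\|^2/N$. Also $(v_i-v_j)^2\le A[v]\sum g_k^3$, with the sum over the gaps between $i$ and $j$. Hence $v_i^2\lesssim\max(u_i,\eta)A[v]/r_i$, and

$$\sum_{u_i\le\eta}v_i^2\lesssim\eta\,A[v].\tag{C3}$$

## Appendix D: Long-wavelength modes

We first show that, for any fixed $b_0$,

$$\mu_n=\tfrac12n(n+1)\,[1+O(\vartheta)]\quad\text{uniformly for }n\le\Lambda^{b_0}.\tag{D1}$$

The comparison form is $J[f]=\int(uf^2+\frac12u^2f'^2)$, with squared norm $\int uf^2$. Its eigenfunctions are $P_n'$, with eigenvalues $n(n+1)/2$.

*Upper bound.* Let $v_i=f(y_i)$, where $y_i=x_i/L$ and $f$ is a polynomial of degree less than $n$. The Cauchy–Schwarz inequality gives $(v_j-v_i)^2\le(y_j-y_i)\int_{y_i}^{y_j}f'^2$. Inserting this into (2) and using (1),

$$A[v]\le\sum_i\Big[f(y_i)^2+2y_i\int_0^{y_i}f'^2\Big].$$

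If $\int uf^2=1$, Markov's inequality bounds $f,f',f''$ by powers of $n$ on $|y|\le1+n^{-2}$. This interval contains all $y_i$. By (B3), sums may therefore be replaced by integrals against $\mathcal N\rho$ with negligible relative error. Thus $A[v]\le\mathcal N(1+O(\vartheta))J[f]$ and $\|v\|^2=\mathcal N(1+O(\vartheta))$. The min–max principle gives the upper bound.

*Lower bound.* Let $v$ lie in the span of the first $n$ eigenvectors, take $b\gg b_0$, and put $R=\lfloor N\eta^3\rfloor$. For $u_i\ge\eta$ define $\tilde v_i=R^{-1}\sum_{l=0}^{R-1}v_{i+l}$. Let $f$ interpolate the points $(\xi_i,\tilde v_i)$ linearly and be constant beyond them.

Write $\nabla_mv_i=(v_{i+m}-v_i)/m$. The vector $\nabla_1\tilde v$ differs from the moving average of $\nabla_mv$ by a convolution of $\nabla_1v$, whose kernel has $\ell^1$ norm at most $2m/R$. By (C1), the gaps vary by a relative $O(\eta)$ over $2R$ sites. Hence, for $m\le R/\Lambda^2$,

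$$\sum_{u_i\ge\eta}\frac{(\nabla_1\tilde v_i)^2}{g_i^3}\le(1+C\epsilon)\,m\sum_i\frac{(v_{i+m}-v_i)^2}{(x_{i+m}-x_i)^3}+C\epsilon^3A[v].$$

Multiply by $2/m$ and sum, using $\sum_{m\le R/\Lambda^2}1/m=\Lambda(1+O(\vartheta))$ and $\bar g^{-3}=\mathcal N^2\rho^3/4\Lambda$. The result is

$$\tfrac12\mathcal N\!\int u^2f'^2\le A[v]-\|v\|^2+O(\vartheta)A[v].$$

By (C1), $\sum_{u_i\ge\eta}(v_i-\tilde v_i)^2\lesssim\eta^3A[v]$. Together with (C3) and the upper bound, this gives $\mathcal N\int uf^2\ge(1-O(\vartheta))\|v\|^2$. So $J[f]\le(1+O(\vartheta))\mu_n\int uf^2$ on an $n$-dimensional space, which proves (D1).

*All orders.* Now fix $n$, on which constants may depend. Put

$$\mu=\tfrac12\sum_{k\le K}\lambda_k\epsilon^k,\qquad w=\chi(u/\eta)\sum_{k\le K}\epsilon^k\varphi_k'.$$

Then $\partial_s^jw=O(1)$ and $\|w\|^2\asymp N$. By (7), the formal series satisfy $-\frac12(\mathcal T(\rho w)')'=\mu w$. The cutoffs change $\rho w$ by a function of mass $O(\eta^2)$, supported in $u\le2\eta$. So (A1) and (B4) give

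$$|((\bar A-\mu)w)_i|\lesssim\eta^{1/2}\quad\text{for }u_i\ge\eta^{1/2}.$$

At the other sites (B2) gives the bound $\lesssim1/u_i$, whose $\ell^2$ norm is $\lesssim\sqrt N$. Using (C3) at the scale $\eta^{1/2}$, we obtain for every $v$

$$|\langle(\bar A-\mu)w,v\rangle|\lesssim\eta^{1/4}\sqrt{N A[v]}.\tag{D2}$$

We may replace $\bar A$ by $A$ in (D2). For pairs inside $u\ge\eta^4$, the two couplings have a negligible relative difference by (C1), and $\bar A[w]\lesssim N$. Any other contributing pair joins one of $O(N\eta^8)$ outer ions to the support of $w$. Both couplings are then $\lesssim1/(N\eta^3)$, so these pairs contribute $\lesssim\eta\sqrt N\|v\|$.

Therefore $\|A^{-1/2}(A-\mu)w\|\lesssim\eta^{1/4}\|w\|$, and $A$ has an eigenvalue within $\lesssim\eta^{1/4}$ of $\mu$. By (D1) this eigenvalue is $\mu_n$. Since $b$ is arbitrary, (8) follows.

## Appendix E: Short-wavelength modes

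Let $\mathcal C(\mu)$ count the eigenvalues of $A-1$ that do not exceed $\mu\ge1$. We use a form of Dirichlet–Neumann bracketing. Divide the zone $u\ge\eta$ into $O(\eta^{-3})$ blocks of $B\asymp N\eta^3$ ions. In each block the gaps are constant up to a relative $O(\eta)$.

*Decoupling the blocks.* Let $d_i$ be the distance, in sites, from $i$ to the outside of its block. Require $v$ to vanish where $d_i\le\eta^{-2}$, and elsewhere at sites spaced about $\eta^2d_i$ apart. These are $\lesssim\eta^{-5}$ conditions in all. The Poincaré inequality between consecutive zeros gives, in each block,

$$\sum_i v_i^2/d_i^2\le C\eta^4\sum_i(\nabla_1v_i)^2.\tag{E1}$$

The left side bounds, up to a constant, the extra terms that arise when the block is continued periodically. Up to a relative $O(\eta)$, the form of each block is therefore the circulant form with eigenvalues $\bar g^{-3}\Omega(q)$, $q\in2\pi\mathbb Z/B$.

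To bound $\mathcal C$ from below, also set $v=0$ in the edge zones $u<\eta$. Pairs that are not in a common block contribute at most $Ca^{-3}\sum v_i^2/d_i^2$. Since $g_k\le Ca/\eta$ in the blocks, (E1) makes this a relative $O(\eta)$.

To bound $\mathcal C$ from above, drop these pairs, except for nearest neighbours within the edge zones. There impose zeros at spacing about $r_i/R'$, with $R'=1+\Lambda^p\sqrt{\eta\mu}$. For a large absolute $p$, (C2) and the Poincaré inequality show that the edge form is at least $2\mu\sum_{\rm edge}v_i^2$. This costs $\lesssim R'$ conditions.

A block has $B\kappa(\mu\bar g^3)/\pi+O(1)$ circulant eigenvalues up to $\mu$. Since $\kappa(z)\le C\sqrt z$, we have $W(\mu)\lesssim\sqrt\mu$, and the edge zones contribute $\lesssim\sqrt{\eta\mu}$ to $W$. The min–max principle now gives

$$W((1-C\eta)\mu)-\mathcal E\le\mathcal C(\mu)\le W((1+C\eta)\mu)+\mathcal E,\qquad\mathcal E\lesssim\eta^{-5}+\sqrt{\eta\mu}.\tag{E2}$$

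*Inverting the count.* The second derivative $\Omega''=-4\log(2\sin\frac q2)$ is decreasing, so $\Omega(q)/q^2$ is decreasing. Hence $\kappa((1+t)z)\ge\sqrt{1+t}\,\kappa(z)$ whenever $(1+t)z\le7\zeta(3)$. Moreover $\Omega(q)=2q^2[\log(1/q)+O(1)]$, so $\kappa(z)\gtrsim\sqrt z$ for $N^{-3}\le z\le7\zeta(3)$. Integrating over $|\xi|\le ct$ gives, for small $t$,

$$W((1+t)\mu)-W(\mu)\gtrsim t^2\sqrt\mu\qquad\text{if }(1+2t)\mu\le\mu_* .$$

Take $t=\eta^{1/5}$ and $n\ge\eta^{-6}$, so that $W^{-1}(n)\gtrsim\eta^{-12}$. For large $b$ this increment exceeds $\mathcal E$. Then (E2) gives $\mu_n=W^{-1}(n)[1+O(t)]$, except that the upper bound needs $(1+Ct)W^{-1}(n)\le\mu_*$. In the remaining case, use the bound $\mu_N\le1+7\zeta(3)/a^3$, which follows from $x_j-x_i\ge(j-i)a$. This proves (13). The case $n=N$, with Appendix A, proves (14).

*The uniform formula.* Since $\rho=u(1+O(\vartheta))$, the spacing at a given ion index is that of the parabolic profile up to a relative $O(\vartheta)$. Monotonicity of $\kappa$ then gives

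$$W^{-1}(n)=\frac{9N^2}{64\log N}\,z(n/N)\,[1+O(\vartheta)].$$

With (13), this is (15) for $n\ge\Lambda^{b_0}$.

For small $\sigma$ write $z(\sigma)=\Omega(q)$. On $u\ge q^{1/3}$,

$$\kappa(z/u^3)=q\,u^{-3/2}\Big[1+O\Big(\frac{1+|\log u|}{|\log q|}\Big)\Big].$$

The rest of the interval contributes $O(q^{7/6}|\log q|^{1/2})$ to $\sigma$. Hence $\sigma=\frac34q\,[1+O(1/|\log q|)]$, and $\Phi(\sigma)=\log(1/\sigma)+O(1)$. For $n\le\Lambda^{b_0}$, Eq. (15) therefore reduces to (D1), which completes the proof.
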